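\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{hp}[definition]{Hypothesis}
\theoremstyle{remark}
\newtheorem{notation}[definition]{Notation}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theoremA}{Theorem}

\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\Z}{\mathrm{Z}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\Syl}{\mathrm{Syl}}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\norm}{\mathrel{\unlhd}}
\newcommand{\ov}{\overline}

\title[Fusion systems in sectional rank $3$]{A short proof of the classification of fusion systems on $p$-groups of sectional rank $3$}
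\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $p\geq 5$, Grazian classified the saturated fusion systems $\F$ with $O_p(\F)=1$ on $p$-groups of sectional rank $3$. We give a short proof of her theorem that does not use pushing up, weak BN-pairs or the classification of fusion systems containing pearls.
\end{abstract}

\maketitle

\section*{Introduction}

A saturated fusion system $\F$ on a finite $p$-group $S$ is a category of subgroups of $S$ modelled on the category $\F_S(G)$ of conjugation maps in a finite group $G$ with $S\in\Syl_p(G)$. It is called \emph{exotic} if it does not come from any such $G$. One way to organize the classification of these systems is by the \emph{sectional rank} of $S$. This is the largest rank of a subgroup of $S$, where the \emph{rank} of a group is its minimal number of generators. Oliver \cite{Oli} determined the reduced systems for $p=2$ and sectional rank at most $4$. For odd $p$, sectional rank $2$ is covered by the work of D\'iaz, Ruiz and Viruel \cite{DRV} and of Parker and Semeraro \cite{PS}. Grazian \cite{rank3} settled sectional rank $3$ when $p\geq 5$ and $O_p(\F)=1$. Her result is Theorem \ref{main} below.

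Grazian's proof, the only one we know of, analyses the $\F$-essential subgroups in two families. Those not invariant under $\Aut_\F(S)$ are treated with Stellmacher's pushing up theorem \cite{Ste} and H\'ethelyi's soft subgroups \cite{Het}. Pairs of invariant ones are treated with the classification of weak BN-pairs of rank $2$ \cite{DGS}. The outcome is the existence of an \emph{$\F$-pearl}, that is, an $\F$-essential subgroup which is elementary abelian of order $p^2$ or non-abelian of order $p^3$. The description of $S$ and $\F$ is then taken from a second paper \cite{pearls}.

We show that it is enough to start from one well chosen subgroup. Call an $\F$-essential subgroup $E$ \emph{active} if $O^{p'}(\Aut_\F(E))$ acts non-trivially on $\Omega_1(\Z(E))$. Such a subgroup has a center of rank at least $2$, and this leaves so little room that $E$ can be determined by hand.

\begin{theoremA}\label{active}
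Let $\F$ be a saturated fusion system with $O_p(\F)=1$ on a $p$-group $S$ of sectional rank $3$, where $p\geq 5$. Then active $\F$-essential subgroups exist. If $E$ is one of them, then either $E\cong \C_p\times\C_p$, or $E$ is a characteristic elementary abelian subgroup of order $p^3$ and $S$ is isomorphic to a Sylow $p$-subgroup of $\Sp_4(p)$.
\end{theoremA}

From this we obtain the main theorem of \cite{rank3}.

\begin{theoremA}[Grazian]\label{main}
Let $\F$ be a saturated fusion system with $O_p(\F)=1$ on a $p$-group $S$ of sectional rank $3$, where $p\geq 5$. Then there is an $\F$-pearl, and exactly one of the following cases occurs.
\begin{enumerate}
\item $S$ is isomorphic to a Sylow $p$-subgroup of $\Sp_4(p)$.
\item $p=7$ and $|S|=7^5$. Both $S$ and $\F$ are unique up to isomorphism, and
\begin{itemize}
\item the $\F$-essential subgroups form a single class $E^\F$, with $E\cong\C_7\times\C_7$ and $\Out_\F(E)\cong\SL_2(7)$;
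\item $\Out_\F(S)=\N_{\Out_\F(S)}(E)\cong \C_6$;
\item $\F$ is simple and exotic.
\end{itemize}
\end{enumerate}
\end{theoremA}

Case (2) does occur, inside the $7$-fusion system of the Monster \cite{pearls}. The paper \cite{rank3} also contains results for $p=3$, which we do not address.

No result of \cite{rank3} or \cite{pearls} is assumed in our proofs. Beyond textbook material we quote two theorems. The first is the classical list of subgroups of $\PSL_3(p)$, on which \cite{rank3} also depends. The second is a theorem of Flores and Foote \cite{FF} on strongly closed subgroups, which serves only to prove that $\F$ is exotic. Like the original proof of that assertion, it relies on the classification of finite simple groups.

Several of the ideas are borrowed. From Grazian's two papers we take the method of extending a diagonal element of $\SL_2(p)$ to larger subgroups and following its eigenvalues through commutators. Essential subgroups that move $\Omega_1(\Z(S))$ already appear in \cite[Section 5]{rank3}. Lemmas \ref{linear} and \ref{pearl.extends} are versions of results in \cite{pearls}, and Lemma \ref{no.factor} adapts arguments from \cite[Sections 5 and 6]{rank3}. Eigenvalue relations like those of Lemma \ref{order.p5} are familiar for groups of maximal class (see \cite{pearls,GP}). The calculation in Lemma \ref{power} is the one behind Serre's lemma on subgroups of $\SL_2(\mathbb{Z}_p)$ \cite[IV.3.4]{Ser}. The use of \cite{FF} to recognize exotic systems can be found in \cite{HLL,vB}. The saving comes from Lemma \ref{exists.active}, which lets us ignore the essential subgroups that are not active, and from the direct analysis of the active ones in Lemmas \ref{orthogonal} and \ref{natural}.

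\vspace{2mm}
\emph{Organization of the paper.} Section 1 contains two calculations with automorphisms of $p$-groups. Section 2 collects what we need about essential subgroups and produces an active one. Section 3 determines the active subgroups and proves Theorem \ref{active}. Theorem \ref{main} is deduced in Section 4.

\vspace{2mm}
From here on all groups are finite and $p\geq 5$ is a prime.

\section{Automorphisms of $p$-groups of small rank}

For a $p$-group $P$ we write $P'=\gamma_2(P),\gamma_3(P),\dots$ for the lower central series, $\Z_i(P)$ for the upper central series, and $P^n$ for the subgroup generated by the $n$-th powers. The basic facts on coprime action \cite[Sections 5.1--5.3]{Gor} are used without comment.

A non-abelian $p$-group with a self-centralizing subgroup of order $p^2$ has maximal class (Suzuki's lemma, \cite[Proposition 1.8]{Ber}). If $T$ has maximal class and $|T|\geq p^4$, then $\gamma_1(T)=\C_T(\gamma_2(T)/\gamma_4(T))$ is a characteristic subgroup of index $p$. A Sylow $p$-subgroup of $\Sp_4(p)$ is the semidirect product of an elementary abelian group of order $p^3$ by a group of order $p$ acting with a single Jordan block.

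\begin{definition}
Fix a generator $\lambda$ of $\GF(p)^\times$, and let $t$ be an automorphism of a $p$-group. A $t$-invariant section of order $p$ has \emph{weight} $k\in\mathbb{Z}/(p-1)$ if $t$ raises its elements to the power $\lambda^k$. If a section has a $t$-invariant series with factors of order $p$, then its \emph{weights} are those of the factors, counted with multiplicity.
\end{definition}

By the Jordan--H\"older theorem the weights do not depend on the series. They obey two rules.
\begin{itemize}
\item[(W1)] If commutation induces a non-zero bilinear map $X\times Y\to W$ between invariant sections of order $p$, then the weight of $W$ is the sum of the weights of $X$ and $Y$.
\item[(W2)] An abelian section $A$ with $r$ distinct weights has rank at least $r$. Indeed, each $A^{p^i}/A^{p^{i+1}}$ is a $t$-equivariant image of $A/A^p$.
\end{itemize}
Four consecutive integers are distinct modulo $p-1$. So in a group of sectional rank at most $3$, \emph{no abelian section has four consecutive weights}.

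\begin{lemma}\label{order.p5}
Let $T$ have order $p^5$, maximal class and sectional rank at most $3$, and write $\gamma_i=\gamma_i(T)$. Suppose that some $t\in\Aut(T)$ has weight $k$ on $\gamma_4$ and weight $k+1$ on $\gamma_3/\gamma_4$. Then $\gamma_1$ is non-abelian and $p-1$ divides $k+5$. Moreover, the weights of any automorphism of $T$ on the factors of
\[T>\gamma_1>\gamma_2>\gamma_3>\gamma_4>1\]
are $a,2a,3a,4a,5a$, for some $a$.
\end{lemma}

\begin{proof}
We have $[\gamma_2,\gamma_2]=[\gamma_2,\gamma_3]=1$. Hence $[T,\gamma_1,\gamma_2]=1=[\gamma_1,\gamma_2,T]$, and the three subgroups lemma gives $[\gamma_3,\gamma_1]=1$. Thus for $i=1,2,3$ commutation induces a non-zero bilinear map $T/\gamma_1\times\gamma_i/\gamma_{i+1}\to\gamma_{i+1}/\gamma_{i+2}$. By (W1), the weights of any automorphism have the form
\[a,\quad b,\quad a+b,\quad 2a+b,\quad 3a+b.\]
For $t$ we have $a=-1$, so $\gamma_1$ has four consecutive weights and is non-abelian. As $\gamma_3\leq\Z(\gamma_1)$, commutation therefore induces a non-zero bilinear map $\gamma_1/\gamma_2\times\gamma_2/\gamma_3\to\gamma_4$. So every automorphism satisfies $a+2b=3a+b$, that is, $b=2a$. For $t$ this gives $k\equiv-5 \pmod{p-1}$.
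\end{proof}

\begin{lemma}\label{power}
Let $A=(\mathbb{Z}/p^2)^r$ with $r\leq 3$, and let $x\in\Aut(A)$ be a $p$-element acting non-trivially on $A/pA$. Then $x^p$ is not a scalar. In particular $x^p\neq 1$.
\end{lemma}

\begin{proof}
Write $x=1+\nu$. Then $\nu$ is non-zero and nilpotent on $A/pA$, so $\nu^3A\leq pA$ and there is $v\in A$ with $\nu v\notin pA$ and $\nu^2v\in pA$. We get $\binom{p}{i}\nu^iv=0$ for $2\leq i<p$. Also $\nu^pv\in p\nu^{p-2}A=0$, because $p-2\geq3$. Hence $x^pv=v+p\nu v$. This is not a multiple of $v$, since $v$ and $\nu v$ are linearly independent modulo $pA$.
\end{proof}

\section{Properties of $\F$-essential subgroups}

This section does not require $O_p(\F)=1$, so its results can also be applied to subsystems.

\begin{hp}
$\F$ is a saturated fusion system on a non-trivial $p$-group $S$ of sectional rank at most $3$.
\end{hp}

Our terminology is that of \cite[Part I]{AKO}. In particular, $E<S$ is \emph{$\F$-essential} if it is $\F$-centric and fully normalized and $\Out_\F(E)$ has a strongly $p$-embedded subgroup. We need three standard facts.
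\begin{itemize}
\item[(F1)] If $P$ is fully normalized, then $\Aut_S(P)\in\Syl_p(\Aut_\F(P))$, and each element of $\N_{\Aut_\F(P)}(\Aut_S(P))$ extends to an element of $\Aut_\F(\N_S(P))$ \cite[Section I.2]{AKO}.
\item[(F2)] Each morphism of $\F$ is a composite of restrictions of $\F$-automorphisms of $S$ and of essential subgroups \cite[Theorem I.3.5]{AKO}.
\item[(F3)] A subgroup is normal in $\F$ if it is contained in $P$ and invariant under $\Aut_\F(P)$ whenever $P$ is essential or $P=S$. A strongly closed abelian subgroup is normal in $\F$ \cite[Proposition I.4.5, Corollary I.4.7]{AKO}.
\end{itemize}

The symmetric square of the natural $\SL_2(p)$-module will be called the \emph{orthogonal} module. It is irreducible of dimension $3$, and elements of order $p$ act on it with a single Jordan block. By the list of subgroups of $\PSL_3(p)$ (\cite{Blo}, see also \cite[Theorem 6.5.3]{GLS3}), a proper irreducible subgroup of $\SL_3(p)$ generated by $p$-elements is $\PSL_2(p)$ acting on the orthogonal module.

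\begin{lemma}\label{linear}
Let $W$ be a $\GF(p)$-space of dimension at most $3$. Let $1\neq H\leq\GL(W)$ be generated by $p$-elements, with $O_p(H)=1$ and $H\not\cong\SL_3(p)$. Then either $H\cong\SL_2(p)$ and $W$ is the direct sum of a natural module and a trivial module of dimension at most $1$, or $H\cong\PSL_2(p)$ and $W$ is orthogonal.
\end{lemma}

\begin{proof}
The group $H$ is faithful on the direct sum of the composition factors of $W$, and trivial on those of dimension $1$. If there is a factor of dimension $3$, we use the result just quoted. Otherwise $H$ embeds in $\SL_2(p)$ and has more than one Sylow $p$-subgroup. So $H\cong\SL_2(p)$, and the eigenspaces of its central involution give the decomposition of $W$.
\end{proof}

\begin{notation}
For an essential subgroup $E$ put
\[L_E=O^{p'}(\Aut_\F(E)),\qquad \ov{L}_E=L_E/\Inn(E),\qquad \Omega_E=\Omega_1(\Z(E)).\]
The group $\ov L_E$ has a strongly $p$-embedded subgroup. Hence it is not $\SL_3(p)$, it satisfies $O_p(\ov L_E)=1$, and it is faithful on $E/\Phi(E)$. So Lemma \ref{linear} describes this action. In particular $[\N_S(E):E]=p$. It follows that every $\F$-conjugate of $E$ is fully normalized, and so essential.

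Choose a $p'$-element $t_E\in L_E$ whose image generates a complement to $\Out_S(E)$ in $\N_{\ov L_E}(\Out_S(E))$. Then $t_E$ normalizes $\Aut_S(E)$, and $t_E\neq1$ since $p\geq5$. If $\ov L_E\cong\SL_2(p)$, then $t_E$ has order $p-1$, and we write $\tau_E$ for the involution in $\langle t_E\rangle$. In this case we choose the generator $t_E$ so that, for a natural module $V$, the groups
\[[V,\N_S(E)],\qquad V/[V,\N_S(E)],\qquad \N_S(E)/E\cong\Out_S(E)\]
have weights $1$, $-1$ and $2$ respectively.
\end{notation}

\begin{lemma}\label{extends}
Let $E$ be essential, and suppose that no $\F$-conjugate of $E$ is a proper subgroup of an essential subgroup. Then each $\alpha\in\N_{\Aut_\F(E)}(\Aut_S(E))$ extends to an element of $\Aut_\F(S)$. In particular $t_E$ extends to a $p'$-element of $\Aut_\F(S)$.
\end{lemma}

\begin{proof}
Extend $\alpha$ to $\N_S(E)$ by (F1) and decompose the extension by (F2). By assumption only automorphisms of $S$ can occur. For the last assertion, replace an extension of $t_E$ by a suitable power.
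\end{proof}

\begin{lemma}\label{pearl.extends}
Every essential subgroup $E$ of order $p^2$ satisfies the hypothesis of Lemma \ref{extends}.
\end{lemma}

\begin{proof}
Otherwise, after replacing $E$ by a conjugate, we have $E<D$ with $D$ essential. By Suzuki's lemma $D$ has maximal class. So $D$ has rank $2$, and $L_D$ is transitive on its maximal subgroups. If $|D|\geq p^4$, this is impossible because $\gamma_1(D)$ is characteristic. If $|D|=p^3$, then $E$ is $\F$-conjugate to a maximal subgroup of $D$ that is normal in $\N_S(D)$. As $|\N_S(D)|>|\N_S(E)|$, this is impossible because $E$ is fully normalized.
\end{proof}

Recall that an essential subgroup $E$ is \emph{active} if $[\Omega_E,L_E]\neq 1$.

\begin{lemma}\label{exists.active}
Put $Z=\Omega_1(\Z(S))$.
\begin{enumerate}
\item If $O_p(\F)=1$, then some essential subgroup is active.
\item If no non-trivial $p'$-element of $\Aut_\F(S)$ centralizes $Z$, then every essential subgroup is active.
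\end{enumerate}
\end{lemma}

\begin{proof}
We have $Z\leq\Omega_E$ for every essential subgroup $E$, since $E$ is centric.

(1) By (F3) there is an essential subgroup $E$ such that $\Aut_\F(E)$ does not normalize $Z$. Take one of largest order. By (F1) and (F2), each element of $\N_{\Aut_\F(E)}(\Aut_S(E))$ is a composite of restrictions of $\F$-automorphisms of $S$ and of essential subgroups larger than $E$. So it normalizes $Z$. By the Frattini argument $L_E$ does not normalize $Z$, and $E$ is active.

(2) The centralizer $\mathcal{C}=\C_\F(Z)$ is a saturated fusion system on $S$ \cite[Theorem I.5.5]{AKO}, and $\Aut_{\mathcal C}(S)=\Inn(S)$ by assumption. A $\mathcal C$-essential subgroup of largest order would yield a non-trivial $p'$-element of $\Aut_{\mathcal C}(S)$, by Lemma \ref{extends} applied to $\mathcal C$. So there are no $\mathcal C$-essential subgroups, and $\mathcal C=\F_S(S)$ by (F2). If $E$ is $\F$-essential, then $L_E$ is not a $p$-group, so $L_E\nleq\Aut_{\mathcal C}(E)$. Thus $[Z,L_E]\neq1$.
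\end{proof}

\section{Structure of active subgroups and proof of Theorem \ref{active}}

The lemmas of this section are proved in the following setting.

\begin{hp}
$\F$ is a saturated fusion system with $O_p(\F)=1$ on a $p$-group $S$ of sectional rank $3$, and $E$ is an active essential subgroup. We put $N=\N_S(E)$, $L=L_E$ and $\Omega=\Omega_E$.
\end{hp}

The group induced by $L$ on $\Omega$ is $\SL_2(p)$ or $\PSL_2(p)$. By Lemma \ref{linear}, either $\Omega$ is orthogonal or $[\Omega,L]$ is a natural module.

\begin{lemma}\label{orthogonal}
If $\Omega$ is orthogonal, then $E=\Omega$ is characteristic in $S$, and $S$ is isomorphic to a Sylow $p$-subgroup of $\Sp_4(p)$.
\end{lemma}

\begin{proof}
Since $\Omega\leq\Z(E)$ has rank $3$, it contains every element of order $p$ of $E$. So an elementary abelian subgroup of order $p^3$ in $N$ meets $\Omega$ in a subgroup of order at least $p^2$. But $|\C_\Omega(x)|=p$ for $x\in N\setminus E$, so $\Omega$ is the only such subgroup. Hence $E=\C_N(\Omega)$ is characteristic in $N$, which forces $N=S$.

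By (F3), $\Omega$ is not strongly closed. So there is $x\in S\setminus\Omega$ of order $p$, and then $x\notin E$.

Suppose that $E>\Omega$, and let $W/\Omega=\Omega_1(\Z(E/\Omega))$. Then $W$ is characteristic in $E$ and has class at most $2$. Baer's addition $u+v=uv[v,u]^{1/2}$ makes $W$ an abelian group with the same power maps, and it is preserved by $\Aut(W)$. Multiplication by $p$ induces an injective $L$-homomorphism $W/\Omega\to\Omega$, which is onto because $\Omega$ is irreducible. Thus $(W,+)\cong(\mathbb{Z}/p^2)^3$, and $x$ acts non-trivially on $W/pW\cong\Omega$. As $x^p=1$, this contradicts Lemma \ref{power}.

So $E=\Omega$ and $S=\Omega\rtimes\langle x\rangle$, where $x$ acts with a single Jordan block.
\end{proof}

\begin{lemma}\label{natural}
If $V=[\Omega,L]$ is natural, then one of the following holds.
\begin{enumerate}
\item $E=V\times C$, where $C=\C_E(\tau_E)$ is cyclic and centralized by $L$.
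\item $S$ has order $p^6$ and maximal class, $E=\C_S(\gamma_4(S))$ has index $p$, $E'=\gamma_3(S)$, $V=\gamma_4(S)$ and $[\gamma_2(S),\gamma_3(S)]\neq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Here $\ov L_E\cong\SL_2(p)$. Put $\tau=\tau_E$, $P=[E,\tau]$ and $C=\C_E(\tau)$. Then $E=PC$ and $V\leq P=[P,\tau]\norm E$. Every $L$-conjugate of $\tau$ lies in $\Inn(E)\langle\tau\rangle$ and so is $\Inn(E)$-conjugate to $\tau$. Hence $P$ is $L$-invariant. The subgroup $V\times C$ has rank at most $3$, so $C$ is cyclic, and therefore so is $E/P$.

\emph{Step 1: $P/P'$ is a natural module.} The group induced by $L$ on $P/\Phi(P)$ is generated by $p$-elements and contains $-1$. Taking determinants shows that $P/\Phi(P)$ has even dimension, hence dimension $2$. The induced group is not a $p$-group, so it is $\SL_2(p)$. In particular $E$ centralizes $P/\Phi(P)$.

Suppose that $P'\neq\Phi(P)$, and put $A=P/P'P^{p^2}$. Then $A^p$ is a non-trivial image of the irreducible module $A/A^p$, so $A\cong(\mathbb{Z}/p^2)^2$. As $E/P$ is cyclic, $E$ induces on $A$ a cyclic group generated by a matrix $1+p\mu$. This group has order at most $p$ and is normalized by $L=O^{p'}(L)$, so it is centralized by $L$. Thus $\mu$ commutes with $\SL_2(p)$ modulo $p$, and $E$ acts on $A$ by scalars. For $x\in N\setminus E$ we have $x^p\in E$, contrary to Lemma \ref{power}. This completes Step 1.

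If $P=V$, then $E=V\times C$ is abelian and $\tau\in\Z(L)$. The perfect group $L$ then normalizes the cyclic group $C$, so it centralizes $C$ and (1) holds. Assume from now on that $P\neq V$. By Step 1, $V\leq P'$.

\emph{Step 2: $|P|=p^5$ and $\gamma_3(P)=V$.} Write $P_i=\gamma_i(P)$ for $i\geq2$. By Step 1 the factors $P_i/P_{i+1}$ are elementary abelian and centralized by $E$, and $\tau$ acts on them as $(-1)^i$. The factor $P_2/P_3$ has order $p$. So it is centralized by $L$, and it is generated by the image of some $c\in C\cap P_2$. Also $V=[V,\tau]\leq P_3$, so $P_3\neq1$. Hence $u\mapsto[c,u]$ induces an $L$-isomorphism
\begin{equation}\label{iso}
P/P_2\longrightarrow P_3/P_4.
\end{equation}
The bilinear map $P/P_2\times P/P_2\to P_4/P_5$ given by $(u,v)\mapsto[c,u,v]$ is symmetric, by the Jacobi identity and because $[P_2,P_2]=[P_2,P_3]\leq P_5$. So $P_4/P_5$ is a quotient of the orthogonal module, and its rank is $0$ or $3$. The action of $\tau$ splits the abelian group $P_3/P_5$ as $P_3/P_4\times P_4/P_5$, and this group cannot have rank $5$. Therefore $P_4=1$, and Step 2 follows.

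\emph{Step 3: $E=P$.} For $g\in C$, the map $u\mapsto[u,g]$ induces a homomorphism $P/P_2\to P_2/V$ that commutes with $\tau$. It is trivial, since $\tau$ inverts the source and centralizes the target. Thus $[P,C]\leq V\leq\Omega$, and so $C^p$ centralizes $P$. Since $c$ does not centralize $P$, it generates the cyclic group $C$. Hence $E=PC=P$.

Now $|N|=p^6$, and the lower central series of $N$ can be read off. By Step 1, $N'=[E,N]$ lies strictly between $E'$ and $E$. As $E/N'$ is cyclic, $[N',E]=E'$, and so $\gamma_3(N)=E'$. Next $\gamma_4(N)=[E',E]=V$, and $\gamma_5(N)=[V,N]$ has order $p$. Thus $N$ has maximal class, and $E=\C_N(\gamma_4(N))$ is characteristic in $N$. It follows that $N=S$. Finally $[N',E']\neq1$, because \eqref{iso} is injective. So (2) holds.
\end{proof}

\begin{lemma}\label{no.factor}
In case (1) of Lemma \ref{natural} we have $C=1$.
\end{lemma}

\begin{proof}
Suppose that $C\neq1$. Replacing $E$ by an $\F$-conjugate, we may assume that $N$ is fully normalized. The group $N'=[V,N]$ has order $p$, and $\Z(N)=N'\times C$ has index $p^2$ in $N$. So there are $p+1$ subgroups strictly between $\Z(N)$ and $N$. They are all abelian, and $E$ is one of them.

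\textbf{Case 1:} $N=S$. Let $D$ be any essential subgroup. Then $\Z(S)<D<S$, so $D$ is abelian and $[D,S]=S'$ has order $p$. By coprime action $t_D$ acts non-trivially on $\Omega_D=\Omega_1(D)$, so $D$ is active. As $|[D,S]|=p$, the module $\Omega_D$ is not orthogonal. Hence $D$ is also as in Lemma \ref{natural}(1), and $\Z(S)=S'\times\C_D(\tau_D)$.

The group $\Aut_\F(S)$ induces a $p'$-group on $\Z(S)$. By Maschke's theorem \cite[Theorem 3.3.2]{Gor}, the direct factor $S'$ of $\Z(S)$ has an $\Aut_\F(S)$-invariant complement $C_0\cong C$. By (F1), $\tau_D$ extends to $S$, so it normalizes $C_0$. It centralizes $\Z(S)/S'\cong C_0$, and hence $C_0=\C_D(\tau_D)$. This subgroup is $\Aut_\F(D)$-invariant, since $\tau_D$ is the only involution of $L_D\cong\SL_2(p)$. As $D$ was arbitrary, (F3) gives $1\neq C_0\leq O_p(\F)$, a contradiction.

\textbf{Case 2:} $N<S$. Put $M=\N_S(N)$. This group permutes the $p+1$ subgroups above, and the stabilizer of $E$ is $N$. So $[M:N]=p$, exactly $p$ of the subgroups are $M$-conjugate to $E$, and the remaining one, $B$, is normal in $M$. As $E$ is fully normalized, $B$ is not $\F$-conjugate to $E$. Therefore $\Aut_\F(N)$ normalizes the series
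\[1<N'<\Z(N)<B<N.\]
The factors are cyclic, so $\Aut_\F(N)$ has a normal Sylow $p$-subgroup. Applying (F1) twice, we extend $t_E$ to an automorphism $t$ of $M$.

The group $N'$ has weight $1$, and $t$ centralizes $\Z(N)/N'$. The section $B/\Z(N)\cong N/E$ has weight $2$, and $N/B\cong E/\Z(N)$ has weight $-1$. Since $E$ is not normal in $M$, the group $M/\Z(N)$ is non-abelian of order $p^3$, with center $B/\Z(N)$. By (W1), $M/N$ has weight $3$.

By (W2), $B$ has rank $3$, so $\Phi(B)=C^p$. The images of $N'$ and $\Z(N)$ form an $M$-invariant flag in $\ov B=B/C^p$, whose factors have weights $1,0,2$ from the bottom up. Let $U\leq\GL(\ov B)$ be the unitriangular group of this flag. Under conjugation by $t$, the weights of $U$ are
\[1-2=-1,\qquad 1-0=1,\qquad 0-2=-2.\]
The weights of $M/B$ are $-1$ and $3$, and $3$ is congruent to neither $1$ nor $-2$ modulo $p-1$. So the $t$-equivariant homomorphism $M/B\to U$ has a non-trivial kernel $K/B$. As $N$ does not centralize $\ov B$, we have $K/B\cong M/N$. Then $K/C^p$ is abelian with weights $0,1,2,3$, a contradiction.
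\end{proof}

\begin{lemma}\label{pearl}
If $|E|=p^2$, then $t_E$ extends to a $p'$-element $t\in\Aut_\F(S)$, and one of the following holds.
\begin{enumerate}
\item $S$ is isomorphic to a Sylow $p$-subgroup of $\Sp_4(p)$.
\item $p=7$, $|S|=7^5$, and $S$ and $t$ satisfy the hypotheses of Lemma \ref{order.p5} with $k=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The extension $t$ exists by Lemmas \ref{extends} and \ref{pearl.extends}. By Suzuki's lemma $S$ has maximal class. Write $|S|=p^n$ and $Z_i=\Z_i(S)$. Then $n\geq4$, because $S$ is non-abelian of sectional rank $3$. The group $Z_1=[E,N]$ has weight $1$, and $E/Z_1$ has weight $-1$.

Let $e\in E\setminus Z_1$, so that $\C_S(e)=E$. The conjugacy class of $e$ has $p^{n-2}=|S'|$ elements, so $e\notin S'=Z_{n-2}$. In every quotient of $S$, the centralizer of the image of $e$ has order at most $|\C_S(e)|=p^2$. Hence $e$ does not centralize $Z_{i+1}/Z_{i-1}$ for $1\leq i\leq n-3$. By (W1) and induction, $Z_i/Z_{i-1}$ has weight $i$ for $1\leq i\leq n-2$.

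Suppose that $n\geq6$. Put $T=S$ if $n=6$, and $T=EZ_5$ otherwise. Then $T$ is $t$-invariant of order $p^6$, and it has maximal class by Suzuki's lemma. Its normal subgroups $Z_1,Z_2,Z_3$ are therefore $\gamma_5(T),\gamma_4(T),\gamma_3(T)$. Lemma \ref{order.p5} applies to $T/Z_1$ with $k=2$ and shows that $p-1$ divides $7$, which is absurd.

If $n=5$, then Lemma \ref{order.p5} applies to $S$ with $k=1$. So $p-1$ divides $6$, and (2) holds.

If $n=4$, then $A=\C_S(Z_2)$ is abelian of order $p^3$ and $S=A\rtimes\langle e\rangle$. Since $[A,e]=Z_2$, the section $A/Z_2$ has weight $3$. By (W2), $A$ is elementary abelian. As $\C_A(e)=Z_1$, the element $e$ acts on $A$ with a single Jordan block, and (1) holds.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{active}}]
Active subgroups exist by Lemma \ref{exists.active}(1). In view of Lemmas \ref{orthogonal}--\ref{no.factor}, it remains to exclude case (2) of Lemma \ref{natural}. Suppose that $E$ is as in that case.

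By (F1), $t_E$ extends to $S$. It has weight $-1$ on $\gamma_4(S)/\gamma_5(S)=V/[V,S]$. It has weight $0$ on $\gamma_3(S)/\gamma_4(S)=E'/V$, which is centralized by $L_E$. So Lemma \ref{order.p5} applies to $S/\Z(S)$ with $k=-1$, and $p=5$.

Let $\varphi\in\Aut_\F(S)$ be a $5'$-element centralizing $\Z(S)$, with weights $a,2a,\dots,5a$ on $S/\Z(S)$. Since $[\gamma_2(S),\gamma_3(S)]=\Z(S)$, rule (W1) gives $3a+4a\equiv0\pmod 4$. Hence $a=0$ and $\varphi=1$. By Lemma \ref{exists.active}(2), every essential subgroup is active. As $|S|=p^6$, Lemmas \ref{orthogonal}--\ref{pearl} show that each of them is as in Lemma \ref{natural}(2). So the characteristic subgroup $\C_S(\gamma_4(S))$ is the only essential subgroup. By (F3) it is normal in $\F$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{main}}

Two more published results are needed. The Lazard correspondence \cite[Chapter 10]{Khu} makes a $p$-group of class less than $p$ into a Lie ring on the same set, from which the group can be recovered. The two structures have the same automorphisms, power maps and lower central series, and (abelian) subgroups are the same as (abelian) subrings. The theorem of Flores and Foote \cite[Theorem 1.2, Corollary 1.4]{FF} implies that if $G$ is simple, $S\in\Syl_p(G)$ and $1<A<S$ is strongly closed in $\F_S(G)$, then $A$ is normal in $\F_S(G)$.

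\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
The two cases exclude each other, because the orders of $S$ differ. Let $E$ be an active essential subgroup, as in Theorem \ref{active}.

If $|E|=p^3$, then case (1) holds. Since $E$ is characteristic in $S$, by (F3) there is an essential subgroup $D\neq E$. It is non-cyclic of order $p^2$ or $p^3$. It is not abelian of order $p^3$, for then $D\cap E\leq\Z(S)$ would have order $p^2$. So $D$ is a pearl.

If $|E|=p^2$, then $E$ is itself a pearl. We may assume that we are in case (2) of Lemma \ref{pearl}, and we take $t$ as in that lemma. By Lemma \ref{order.p5} the weights of $t$ on $S$ are $-1,-2,-3,-4,-5$, from the top down.

\emph{The group $\Aut_\F(S)$.} A $7'$-automorphism of $S$ with weights $a,\dots,5a$ that centralizes $\Z(S)$ has $5a\equiv0\pmod 6$, so it is trivial. Thus the $7'$-group $\Out_\F(S)$ is faithful on $\Z(S)\cong\C_7$. Consequently $t$ has order $6$ and $\Aut_\F(S)=\Inn(S)\langle t\rangle$. As $t$ normalizes $E$, we get $\Out_\F(S)=\N_{\Out_\F(S)}(E)\cong\C_6$.

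\emph{The group $S$.} Since $S$ has class $4<7$, we may regard it as a Lie ring. Its five weights are distinct. So by (W2) its additive group is elementary abelian, with a basis of eigenvectors $u_1,\dots,u_5$, where $u_i$ has weight $-i$. For $1\leq i\leq4$ the group $\gamma_i(S)$ is spanned by $u_{i+1},\dots,u_5$. The element $u_5$ is central, and $[u_i,u_j]$ lies in the eigenspace of weight $-i-j$ of $\gamma_2(S)$. So for $i<j$ the only brackets that can be non-zero are $[u_1,u_2]$, $[u_1,u_3]$, $[u_1,u_4]$ and $[u_2,u_3]$. The first three are non-zero because $S$ has class $4$, and the last because $\gamma_1(S)$ is non-abelian. After rescaling,
\[[u_1,u_2]=u_3,\quad [u_1,u_3]=u_4,\quad [u_1,u_4]=u_5,\quad [u_2,u_3]=\kappa u_5\]
with $\kappa\neq0$. Multiplying $u_2,\dots,u_5$ by $\kappa^{-1}$ makes $\kappa=1$. The only $t$-invariant subgroup of order $7^2$ with weights $1$ and $-1$ is $\langle u_1,u_5\rangle$, so this is $E$. Hence the triple $(S,t,E)$ is unique up to isomorphism.

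\emph{The essential subgroups.} Let $D$ be essential. It is active by Lemma \ref{exists.active}(2), so $|D|=7^2$ by Theorem \ref{active}. Then $t_D$ extends to a $7'$-element of $\Aut_\F(S)$ of weight $1$ on $\Z(S)$. This element lies in $\Inn(S)t$, so it is $\Inn(S)$-conjugate to $t$ by the Schur--Zassenhaus theorem. Thus some $S$-conjugate of $D$ is $t$-invariant with weights $1$ and $-1$, and it must be $E$.

By Lemmas \ref{extends} and \ref{pearl.extends}, every element of $\N_{\Aut_\F(E)}(\Aut_S(E))$ extends to an element of $\Inn(S)\langle t\rangle$, and so lies in $\Aut_S(E)\langle t_E\rangle\leq L_E$. The Frattini argument gives $\Aut_\F(E)=L_E=\SL(E)\cong\SL_2(7)$. By (F2), $\F$ is generated by $\Inn(S)$, $t$ and $\SL(E)$. So $\F$ is unique up to isomorphism.

\emph{$\F$ is simple.} Let $\E$ be a normal subsystem of $\F$ on $T\neq1$. Then $\E$ is saturated, $T$ is strongly closed, and $\Aut_\E(P)\norm\Aut_\F(P)$ for all $P\leq T$ \cite[Section I.6]{AKO}. The group $T$ contains $\Z(S)$, and hence $E$. As $E$ is not normal in $S$, we have $T>E$, and so $\N_T(E)=\N_S(E)$. Thus $\Aut_\E(E)$ is a normal subgroup of $\SL(E)$ of order divisible by $7$. So it equals $\SL(E)$, and $E$ is $\E$-essential. By Lemmas \ref{extends} and \ref{pearl.extends} applied to $\E$, the order of $\Aut_\E(T)$ is divisible by $6$.

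On the other hand, $\Aut_\F(T)=\Aut_S(T)\langle t|_T\rangle$ by (F2). So the normal subgroup $\Aut_\E(T)$ has index a power of $7$, and it contains $t|_T$ and $[\Aut_S(T),t|_T]$. The latter group is $\Aut_S(T)$, because $0$ is not a weight of $S$. Since $\Inn(T)\in\Syl_7(\Aut_\E(T))$, we obtain $S=T\C_S(T)=T$. Now $\E$ contains $\Inn(S)$, $t$ and $\SL(E)$, so $\E=\F$.

\emph{$\F$ is exotic.} Suppose that $\F=\F_S(G)$, with $S\in\Syl_7(G)$ and $|G|$ minimal. If $1\neq K\norm G$, then $\F_{S\cap K}(K)$ is a normal subsystem of $\F$ \cite[Proposition I.6.2]{AKO}. So either $K$ is a $7'$-group and $G/K$ realizes $\F$, or $K$ realizes $\F$. By minimality $K=G$, and $G$ is simple. The subgroup $ES'$ has index $7$ in $S$, is $\Aut_\F(S)$-invariant and contains every essential subgroup. By (F2) it is strongly closed. The theorem of Flores and Foote now gives $ES'\leq O_7(\F)=1$, a contradiction.
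\end{proof}

\begin{thebibliography}{AKO11}

\bibitem[AKO11]{AKO} M. Aschbacher, R. Kessar and B. Oliver, \emph{Fusion systems in algebra and topology}, London Math. Soc. Lecture Note Ser. 391, Cambridge Univ. Press, 2011.

\bibitem[Ber08]{Ber} Y. Berkovich, \emph{Groups of prime power order, Vol. 1}, de Gruyter, 2008.

\bibitem[Blo67]{Blo} D. M. Bloom, The subgroups of $\PSL(3,q)$ for odd $q$, \emph{Trans. Amer. Math. Soc.} 127 (1967), 150--178.

\bibitem[DGS85]{DGS} A. Delgado, D. Goldschmidt and B. Stellmacher, \emph{Groups and graphs: new results and methods}, Birkh\"auser, 1985.

\bibitem[DRV07]{DRV} A. D\'iaz, A. Ruiz and A. Viruel, All $p$-local finite groups of rank two for odd prime $p$, \emph{Trans. Amer. Math. Soc.} 359 (2007), 1725--1764.

\bibitem[FF09]{FF} R. J. Flores and R. M. Foote, Strongly closed subgroups of finite groups, \emph{Adv. Math.} 222 (2009), 453--484.

\bibitem[GLS98]{GLS3} D. Gorenstein, R. Lyons and R. Solomon, \emph{The classification of the finite simple groups, Number 3}, Amer. Math. Soc., 1998.

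\bibitem[Gor80]{Gor} D. Gorenstein, \emph{Finite groups}, 2nd ed., Chelsea, 1980.

\bibitem[GP]{GP} V. Grazian and C. Parker, Saturated fusion systems on $p$-groups of maximal class, \emph{Mem. Amer. Math. Soc.}; arXiv:2011.05011.

\bibitem[Gra18]{pearls} V. Grazian, Fusion systems containing pearls, \emph{J. Algebra} 510 (2018), 98--140.

\bibitem[Gra19]{rank3} V. Grazian, Fusion systems on $p$-groups of sectional rank $3$, \emph{J. Algebra} 537 (2019), 39--78; arXiv:1804.00883.

\bibitem[H\'et84]{Het} L. H\'ethelyi, Soft subgroups of $p$-groups, \emph{Ann. Univ. Sci. Budapest. E\"otv\"os Sect. Math.} 27 (1984), 81--85.

\bibitem[HLL]{HLL} E. Henke, A. Libman and J. Lynd, Punctured groups for exotic fusion systems, arXiv:2201.07160.

\bibitem[Khu98]{Khu} E. I. Khukhro, \emph{$p$-Automorphisms of finite $p$-groups}, London Math. Soc. Lecture Note Ser. 246, Cambridge Univ. Press, 1998.

\bibitem[Oli16]{Oli} B. Oliver, Reduced fusion systems over $2$-groups of sectional rank at most $4$, \emph{Mem. Amer. Math. Soc.} 239 (2016).

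\bibitem[PS19]{PS} C. Parker and J. Semeraro, Fusion systems on maximal class $3$-groups of rank two revisited, \emph{Proc. Amer. Math. Soc.} 147 (2019), 3773--3786.

\bibitem[Ser68]{Ser} J.-P. Serre, \emph{Abelian $l$-adic representations and elliptic curves}, Benjamin, 1968.

\bibitem[Ste86]{Ste} B. Stellmacher, Pushing up, \emph{Arch. Math.} 46 (1986), 8--17.

\bibitem[vB]{vB} M. van Beek, Exotic fusion systems related to sporadic simple groups, arXiv:2201.01790.

\end{thebibliography}

\end{document}
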